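\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{The 17 MeV Anomaly in Beryllium Decays and the Exclusion of a Long-Lived $U(1)$ Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The excess of $e^+e^-$ pairs seen at ATOMKI in a $^8$Be transition can be fitted by a 17 MeV gauge boson $Z'$, and the same group has now reported a lifetime $\tau=4.9\pm1.2$ ps. A hidden $U(1)$ boson and a protophobic vector are already excluded, but a $Z'$ with axial nucleon couplings of about $3\times10^{-5}$ has survived. We consider a $Z'$ with arbitrary vector and axial couplings, which may also decay into a dark sector. The couplings that induce the $^8$Be transition make LHC protons radiate through $p\to pZ'$ or $p\to\Delta^+Z'$, and the two channels cannot be switched off together. In the quasi-real approximation this gives an inequality between the $^8$Be signal and the FASER event rate, from which the couplings and the branching ratio cancel. At $\tau=4.9$ ps the anomaly implies at least 200 events in a search that saw none. The exclusion covers all $\tau\ge2$ ps, the range allowed by the lifetime measurement, and extends to a pseudoscalar boson. Lifetimes below about 1 ps are not excluded by this argument.
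\end{abstract}

\maketitle

\section{Introduction}

Krasznahorkay \textit{et al}. found an excess of $e^+e^-$ pairs in the decay of the 18.15 MeV state of $^8$Be and attributed it to a boson of mass near 17 MeV~\cite{Be}. Similar excesses followed in $^4$He and $^{12}$C~\cite{HeC}, while MEG II saw no signal~\cite{MEG}. A protophobic vector explanation was proposed in Ref.~\cite{Feng}. Chen, Lin, Lin and Xu~\cite{Chen} treated the boson as a portal to dark matter (DM). They excluded a hidden $U(1)$ by $\nu-e$ scattering and found that a non-hidden $U(1)$ was allowed. Pion decays later ruled out purely vector couplings~\cite{HP}.

Axial couplings are harder to exclude, because they can be a hundred times smaller~\cite{KMS,BT}. They are not fully excluded by pion or kaon decays~\cite{HP,HPT}. A recent fit with chiral couplings finds tension with $^{12}$C but leaves an open region for $^8$Be and $^4$He~\cite{Fieg}, and chiral gauge models continue to be constructed~\cite{Batra}.

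The lifetime has now become central. A reanalysis of E141 opened a long-lived window~\cite{E141}, which FASER closed for a protophobic vector with a neutron coupling of order $10^{-2}e$~\cite{FASERX}. That analysis does not include axial couplings. The ATOMKI group has since reported~\cite{life}
\begin{equation}\label{tau}
\tau>2~{\rm ps},\qquad \tau=4.9\pm1.2~{\rm ps},
\end{equation}
from the shape of the $^4$He peak and from the flight distance, respectively. They suggest that such a lifetime explains the null results at high energies. Indeed the decay length in a kaon beam is of the order of a metre, whereas the $e^+e^-$ limits of Ref.~\cite{HPT} assume prompt decays.

In this paper we show that no $Z'$ with such a lifetime, hidden or non-hidden, can explain the $^8$Be anomaly. We use two known tools: the enhanced longitudinal emission of a boson coupled to a non-conserved current~\cite{Fayet,DLP}, and the quasi-real approximation for proton bremsstrahlung~\cite{BFK,FR}. The latter is used by FASER~\cite{FASERX} and has also been applied to axion-like particles~\cite{OZ}. Our new step is to combine the proton and $\Delta^+$ intermediate states. The resulting event rate is a positive definite quadratic form in all four nucleon couplings, so it bounds the $^8$Be rate in every direction of coupling space. The calculation is analytic apart from a one-dimensional quadrature, and no detector simulation is used.

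Section II defines the couplings. Section III derives the bound and examines its uncertainties. Section IV applies it to the DM portal and to other interpretations of the signal, and Section V is a summary.

\section{The framework}

\subsection{The generic $U(1)$ model}

After kinetic and mass mixing have been diagonalized, the interactions that we need are
\begin{equation}
\mathcal{L}=Z'_\mu\sum_{f=p,n,e}\bar f\gamma^\mu(v_f+a_f\gamma_5)f+\mathcal{L}_{\rm other}.
\end{equation}
Here $\mathcal{L}_{\rm other}$ contains the couplings to neutrinos and to the dark sector, and any flavor-changing couplings. We impose no relation among $v_p$, $v_n$, $a_p$ and $a_n$. The dark $Z$, $U(1)_B$, $U(1)_{B-L}$ and flavor-dependent chiral models are therefore all included.

We take the $Z'$ mass to be $M=16.88$ MeV~\cite{mass} and denote the nucleon mass by $m$. The longitudinal $Z'$ couples to a nucleon like a pseudoscalar with Yukawa coupling
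\begin{equation}
y_N=\frac{2m}{M}\,a_N\simeq111\,a_N .
\end{equation}
This factor compensates for the smallness of the axial couplings at high energy.

\subsection{$Z'\to e^+e^-$ and the lifetime}

With $e^2\varepsilon_e^2=v_e^2+a_e^2$, the electronic width is $\alpha_{\rm em}\varepsilon_e^2M/3$. Hence
\begin{equation}\label{lifetime}
\tau=1.6~{\rm ps}\times B\left(\frac{10^{-4}}{\varepsilon_e}\right)^2,\qquad B\equiv Br(Z'\to e^+e^-).
\end{equation}
We use $\tau$ and $B$ as the independent parameters. The lepton and dark couplings enter only through them.\footnote{We assume $|y_N|,|v_N|\lesssim0.1$, which accommodates the anomaly for $B\gtrsim10^{-3}$. Scaling from $\pi N$ and $\gamma N$ scattering then gives a $Z'N$ cross section of at most about $10^{-29}~{\rm cm}^2$. Absorption in the roughly $2\times10^{28}$ nucleons/cm$^2$ in front of FASER is thus unimportant.}

\section{The constraints on the generic $U(1)$ model}

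\subsection{The rate of ${}^8{\rm Be}^*\to{}^8{\rm Be}\,Z'$}

The reported signal is~\cite{Be}
\begin{equation}\label{Robs}
R\equiv\frac{\Gamma({}^8{\rm Be}^*\to{}^8{\rm Be}\,Z')}{\Gamma({}^8{\rm Be}^*\to{}^8{\rm Be}\,\gamma)}\,B=5.8\times10^{-6}.
\end{equation}
The transition energy is $\omega=18.15$ MeV, the $Z'$ momentum is $k_0=6.67$ MeV, and the photon width is $\Gamma_\gamma=1.9$ eV. Vector and axial amplitudes do not interfere in the total width, so $R=R_V+R_A$. The two parts are~\cite{FTV,KMS}
\begin{subequations}\label{RVA}
\begin{align}
R_V&=\frac{B\,k_0^3}{e^2\omega^3}\left[-0.09(v_p+v_n)+1.09(v_p-v_n)\right]^2\nonumber\\
&=0.541\,B\left[-0.18\,v_p+1.18\,(v_p-v_n)\right]^2,\\
R_A&=\frac{B\,k_0}{18\pi\Gamma_\gamma}\left(2+\frac{\omega^2}{M^2}\right)(s_pa_p+s_na_n)^2\nonumber\\
&=15.9\,B\left[(s_p+s_n)\,y_p-s_n\,(y_p-y_n)\right]^2.\label{RA}
\end{align}
\end{subequations}
The reduced spin matrix elements are $s_p=-0.047(29)$ and $s_n=-0.132(33)$~\cite{KMS}. For example, the isoscalar axial solution has
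\begin{equation}\label{iso}
\sqrt B\,a_p=\sqrt B\,a_n=3.0\times10^{-5},\qquad By_p^2=1.14\times10^{-5}.
\end{equation}
We have written Eq.~(\ref{RVA}) in terms of the proton couplings and the isovector couplings because these are the combinations that a proton beam probes.

\subsection{$Z'$ emission from LHC protons}

Let a proton of momentum $p$ and energy $E=6.8$ TeV emit a $Z'$ of momentum $k$ and energy $zE$. The proton turns into a baryon $h$, which then collides inelastically with the other beam. We write the transverse momentum as $\mathbf{k}_T=zm\,\mathbf{u}$, so that the emission angle is $um/E$, and we keep only $0.2\le z\le0.8$. The virtuality of $h$ is
\begin{equation}
Q_h\equiv M_h^2-(p-k)^2=M_h^2-m^2+zm^2(1+u^2),
\end{equation}
where a term $(1-z)M^2/z$, a correction below 1\%, has been dropped.

In the quasi-real approximation the amplitude is the product of the emission vertex, the propagator $1/Q_h$ and the on-shell $hp$ amplitude. The $Z'$ phase space is $dz\,d^2k_T/(16\pi^3z)$, and the ratio of the $hp$ and $pp$ flux factors is $1-z$. Thus $d\sigma=\sigma_{hp}\,dP_h$ with
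\begin{equation}\label{QRA}
dP_h=\frac{1-z}{16\pi^2z}\,\frac{V_h}{Q_h^2}\,f(Q_h)\,dz\,\frac{d^2k_T}{\pi},\qquad
f(Q)=\frac{\Lambda^4}{\Lambda^4+Q^2}.
\end{equation}
Here $V_h$ is the squared vertex, averaged over the initial spin and summed over the final ones. The damping factor $f$, with $\Lambda=1.5$ GeV, is the one used by FASER~\cite{FASERX}. As in that work, $\sigma_{hp}$ is the non-single-diffractive cross section. It exceeds 50 mb for protons at these energies~\cite{ALICE}, and we adopt $\sigma=50$ mb for both $h=p$ and $h=\Delta^+$.

The contributions to the inclusive rate add without interference. Different helicities of $h$ do not interfere, by conservation of angular momentum about the beam axis. Vector and axial vertices do not interfere in $V_h$, by parity. By unitarity, the $p$--$\Delta^+$ interference is proportional to the forward amplitude for $pp\to\Delta^+p$, which requires isospin exchange and is negligible at LHC energies. Within Eq.~(\ref{QRA}), any contribution that we omit can therefore only increase the rate.

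\textit{The proton channel.} Let $n$ be a null vector along the opposite beam, and let $p'=p-k+\xi n$, with $\xi$ chosen so that $p'^2=m^2$. The longitudinal polarization vector is $\epsilon_L=k/M-Mn/(n\cdot k)$. The Dirac equation gives
\begin{equation}\label{long}
a_p\,\epsilon_L^\mu\,\bar u(p')\gamma_\mu\gamma_5u(p)=-y_p\,\bar u(p')\gamma_5u(p)
+a_p\left(\frac{\xi}{M}-\frac{M}{n\cdot k}\right)n^\mu\bar u(p')\gamma_\mu\gamma_5u(p).
\end{equation}
The term containing $\xi$ depends on the off-shell prescription, but it conserves the light-front helicity. We keep only the helicity-flip amplitude, which is free of this ambiguity. Its modulus is $|y_p|k_T/\sqrt{1-z}$.

For the vector current, let $F_1=v_p$ and $F_2$ be the Dirac and Pauli couplings, and put $t=(p-p')^2<0$. Contracting the Rosenbluth tensor with the two transverse polarizations gives
\begin{equation}
\left(F_1^2-\frac{t}{4m^2}F_2^2\right)\frac{4k_T^2}{z^2}-2t\,(F_1+F_2)^2\ \ge\ \frac{4v_p^2k_T^2}{z^2}
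\end{equation}
for any $F_2$. Since $4/z^2>1/(1-z)$ for $z\le0.8$, we have $V_p\ge(y_p^2+v_p^2)k_T^2/(1-z)$. Therefore
\begin{equation}\label{Pp}
dP_p\ge\frac{y_p^2+v_p^2}{16\pi^2}\,z\,dz\,\frac{d^2u}{\pi}\,\frac{u^2}{(1+u^2)^2}\,f(Q_p).
\end{equation}

\textit{The $\Delta^+$ channel.} Equation~(\ref{Pp}) says nothing about a $Z'$ that couples only to neutrons. Such a $Z'$ has an isovector coupling, and so it induces $p\to\Delta^+$. Isoscalar currents, including those of the heavier quarks, cannot connect isospin $1/2$ to $3/2$ and cannot cancel this amplitude.

In the manner of Chew and Low~\cite{CL}, we evaluate the vertex at the $\Delta$ pole. There it is fixed by the two-body width,
\begin{equation}\label{VD}
V_\Delta=\frac{16\pi M_\Delta^2}{k_{Z'}}\,\Gamma(\Delta^+\to pZ'),
\end{equation}
with $M_\Delta=1.232$ GeV and decay momentum $k_{Z'}=258$ MeV. This omits the $P$-wave growth of the vertex away from the pole, which is included in meson-cloud calculations~\cite{HSS} and would increase the rate.

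The vector part of the width is the photon width rescaled by $(v_p-v_n)^2/e^2$. For the axial part we keep the longitudinal mode, which couples to the divergence of the isovector axial current. By the Goldberger--Treiman relations, its $NN$ and $N\Delta$ vertices are those of a $\pi^0$ times a common factor. The $NN$ vertex fixes this factor to be $(y_p-y_n)/2g_{\pi NN}$. Thus
\begin{equation}
\Gamma(\Delta^+\to pZ')\ge\frac{(y_p-y_n)^2}{4g_{\pi NN}^2}\,\frac{k_{Z'}^3}{k_\pi^3}\,\Gamma(\Delta^+\to p\pi^0)
+\frac{(v_p-v_n)^2}{e^2}\,\Gamma(\Delta^+\to p\gamma).
\end{equation}
We use $g_{\pi NN}=13.2$, $k_\pi=229$ MeV, $\Gamma(\Delta^+\to p\pi^0)=78$ MeV and $\Gamma(\Delta^+\to p\gamma)=0.64$ MeV, the last being the lower end of its range~\cite{PDG}. Then $V_\Delta\ge m^2U$, where
\begin{equation}\label{U}
U=0.053\,(y_p-y_n)^2+2.3\,(v_p-v_n)^2,
\end{equation}
and Eq.~(\ref{QRA}) becomes
\begin{equation}\label{PD}
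dP_\Delta\ge\frac{U}{16\pi^2}\,z\,dz\,\frac{d^2u}{\pi}\,\frac{(1-z)m^4}{Q_\Delta^2}\,f(Q_\Delta).
\end{equation}

\subsection{The FASER constraint}

The FASER search for $e^+e^-$ pairs used a luminosity $\mathcal{L}_{\rm int}=27~{\rm fb}^{-1}$ and observed no events~\cite{FASERA,FASERX}. The expected signal must therefore satisfy $N<2.3$ at 90\% C.L. The decay volume has length $L_d=1.5$ m and lies at $L=480$ m. Its fiducial radius is 9.5 cm, and its axis was displaced by 6.5 cm from the line of sight.

All the bosons that we count have energies above 1.3 TeV, well beyond the 500 GeV threshold. We take the selection efficiency to be $\eta=0.5$, the approximate value quoted for a benchmark dark photon decaying in this volume~\cite{FASERA}. FASER's parameterization of the efficiency is flat in energy above the threshold~\cite{FASERX}.

One unit of $u$ corresponds to $Lm/E=6.62$ cm at the detector. The acceptance is thus a disk $\mathcal{D}$ in the $\mathbf{u}$ plane, of radius $\rho=1.434$, whose centre is at a distance $d=0.981$ from the origin. Integrating first over the azimuth about this centre, we find
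\begin{align}
J_1(c)&\equiv\int_{\mathcal{D}}\frac{d^2u}{\pi(c+u^2)}
=\int_0^{\rho^2}\frac{ds}{\sqrt{(s+c-d^2)^2+4cd^2}}=\ln\frac{c+\rho^2-d^2+S}{2c},\\
J_2(c)&\equiv\int_{\mathcal{D}}\frac{d^2u}{\pi(c+u^2)^2}=-J_1'(c)=\frac1{2c}\left(1+\frac{\rho^2-d^2-c}{S}\right),
\end{align}
where $S^2=(c+\rho^2-d^2)^2+4cd^2$.

The damping factor can be included through the Cauchy--Schwarz inequality, $\int wf\ge(\int w)^2/\int(w/f)$ for any weight $w\ge0$. The angular integrals in Eqs.~(\ref{Pp}) and (\ref{PD}) are then at least
\begin{align}
W_p(z)&=\frac{A^2}{A+z^2m^4\rho^2(d^2+\rho^2/2)/\Lambda^4}, & A&=J_1(1)-J_2(1)=0.393,\\
W_\Delta(z)&=\frac{(1-z)m^4I^2}{I+\rho^2/\Lambda^4}, & I&=\frac{1}{z^2m^4}\,J_2\!\left(1+\frac{M_\Delta^2-m^2}{zm^2}\right).
\end{align}
These functions are listed in Table~\ref{tab:W}.

\begin{table}[h]
\caption{\label{tab:W}Lower bounds on the angular integrals.}
\begin{ruledtabular}
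\begin{tabular}{cccccccc}
$z$ & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8\\
\hline
$W_p$ & 0.369 & 0.343 & 0.313 & 0.281 & 0.249 & 0.220 & 0.194\\
$W_\Delta$ & 0.885 & 0.516 & 0.310 & 0.188 & 0.113 & 0.0645 & 0.0334
\end{tabular}
\end{ruledtabular}
\end{table}

The decay length is $z\ell$, with $\ell=E\tau/M=121~{\rm m}\times\hat\tau$ and $\hat\tau=\tau/{\rm ps}$. Since $L_d\ll z\ell$, the probability of an $e^+e^-$ decay in the volume is $B(L_d/z\ell)\,e^{-L/z\ell}$. The number of events obeys
\begin{equation}\label{N}
N\ge B\left[C_p\,(y_p^2+v_p^2)+C_\Delta\,U\right],
\end{equation}
where
\begin{equation}\label{C}
C_h=\frac{\eta\,\mathcal{L}_{\rm int}\,\sigma}{16\pi^2}\,\frac{L_d}{\ell}\int_{0.2}^{0.8}dz\,W_h\,e^{-L/z\ell}
=\frac{5.3\times10^{10}}{\hat\tau}\int_{0.2}^{0.8}dz\,W_h\,e^{-3.97/(z\hat\tau)}.
\end{equation}
We evaluate the last integral by Simpson's rule on the points of Table~\ref{tab:W}. At $\tau=4.9$ ps it is 0.0293 for $h=p$ and 0.0178 for $h=\Delta^+$. The isoscalar solution (\ref{iso}) then gives at least $3.6\times10^3$ events.

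We now allow the couplings to vary freely. Split the right-hand side of Eq.~(\ref{N}) into an axial part $N_A$ and a vector part $N_V$. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{RVA}) gives
\begin{subequations}
\begin{align}
R_A&\le15.9\left[\frac{(s_p+s_n)^2}{C_p}+\frac{s_n^2}{0.053\,C_\Delta}\right]N_A
=\left[\frac{0.51}{C_p}+\frac{5.2}{C_\Delta}\right]N_A,\\
R_V&\le0.541\left[\frac{0.18^2}{C_p}+\frac{1.18^2}{2.3\,C_\Delta}\right]N_V
=\left[\frac{0.018}{C_p}+\frac{0.33}{C_\Delta}\right]N_V.
\end{align}
\end{subequations}
The axial coefficient is the larger one. Adding the two lines, we obtain our main result,
\begin{equation}\label{main}
\boxed{\ R\le\left[\frac{0.51}{C_p(\tau)}+\frac{5.2}{C_\Delta(\tau)}\right]N\ }.
\end{equation}
Neither the couplings nor $B$ appear in it. Table~\ref{tab:N} gives the smallest number of events $N_{\min}$ implied by Eq.~(\ref{Robs}), and the largest signal $R_{\max}$ compatible with $N<2.3$. At the measured lifetime, $R_{\max}$ is about 90 times smaller than the reported signal.

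\begin{table}[h]
\caption{\label{tab:N}The consequences of Eq.~(\ref{main}) for arbitrary nucleon couplings.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\tau$ (ps) & 1.1 & 2 & 3.7 & 4.9 & 10 & 30 & 100\\
\hline
$C_p/10^8$ & 0.15 & 1.0 & 2.6 & 3.2 & 3.6 & 2.2 & 0.81\\
$C_\Delta/10^8$ & 0.049 & 0.42 & 1.4 & 1.9 & 2.7 & 1.9 & 0.76\\
$N_{\min}$ & 5 & 45 & 150 & 200 & 280 & 195 & 77\\
$R_{\max}/10^{-8}$ & 250 & 30 & 9.0 & 6.6 & 4.8 & 6.8 & 17
\end{tabular}
\end{ruledtabular}
\end{table}

Two properties of Eq.~(\ref{C}) fill the gaps in the table. Each $C_h$ increases with $\tau$ up to 4.9 ps, and $\tau C_h$ increases for all $\tau$. The same is then true of $N_{\min}$ and $\tau N_{\min}$. It follows that $N_{\min}>40$ throughout $2~{\rm ps}\le\tau\le100~{\rm ps}$.

For $\tau>100$ ps the second property gives $N_{\min}\ge7700/\hat\tau$. Such a boson also begins to escape from the ATOMKI apparatus. Its decay length there is $0.118~{\rm mm}\times\hat\tau$, and Ref.~\cite{Feng} requires decay within about 1 cm of the target. Even if we allow 5 cm, at most a fraction $\min(1,422/\hat\tau)$ of the bosons is seen, and $R$ must be increased by the inverse of this fraction. Hence $N\ge7700/422\simeq18$ for every longer lifetime.

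\subsection{Uncertainties and checks}

Raising both $|s_p|$ and $|s_n|$ by two standard deviations reduces $N_{\min}$ by a factor of 2.3. Lowering $\Lambda$ to 1 GeV, the bottom of the range used by FASER, reduces it by a factor of about 3 at most. If we make both changes and also halve $\eta$, we still obtain $N_{\min}\ge14$ at 4.9 ps and $N_{\min}\ge3$ at 2 ps. In the other direction, we have left out all meson decays, emission by secondary neutrons, and FASER's 57.7 fb$^{-1}$ calorimeter search.

As a first check we apply Eq.~(\ref{N}) to the model studied by FASER, with $v_n=10^{-2}e$, $v_p=a_p=a_n=0$ and $B=1$. It excludes $5\times10^{-7}\lesssim\varepsilon_e\lesssim1.6\times10^{-4}$. This lies inside the range $2\times10^{-8}<\varepsilon_e<3\times10^{-4}$ found by their full analysis~\cite{FASERX}, as it should for a lower bound on the yield.

The quasi-real approximation is the main theoretical assumption. It neglects emission from the final state, which can interfere destructively. As a second check we use a separate class of events, $pp\to ppZ'$, in which this interference can be included.

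Elastic scattering at the LHC conserves helicity to a good approximation, and we represent it by a vertex $n^\mu\gamma_\mu$ that transfers a transverse momentum $m\boldsymbol{\kappa}$. This vertex anticommutes with $\gamma_5$. In the sum of the initial- and final-state diagrams, the longitudinal $Z'$ is therefore equivalent to a pseudoscalar with coupling $y_p$, up to terms of relative order $M^2/z^2m^2$.

The helicity-conserving and helicity-flip emission amplitudes form the three-component vector $\psi(\mathbf{u})=(1,\mathbf{u})/(1+u^2)$. The two diagrams combine to $\psi(\mathbf{u})-\psi(\mathbf{u}-\boldsymbol{\kappa})$, as for bremsstrahlung from an electron~\cite{BKS,Tsai}. The probability per elastic collision is
\begin{equation}
dP_{\rm el}=\frac{y_p^2}{16\pi^2}\,z\,dz\,\frac{d^2u}{\pi}\,
\frac{\kappa^2}{(1+u^2)\left(1+|\mathbf{u}-\boldsymbol{\kappa}|^2\right)} .
\end{equation}
By convexity, the average of the last factor over the direction of $\boldsymbol{\kappa}$ is at least $\kappa^2/[(1+u^2)(1+u^2+\kappa^2)]$, which exceeds $(\kappa^2-\kappa^4)/(1+u^2)^2$. The elastic cross section is 27 mb and its exponential slope is $21~{\rm GeV}^{-2}$~\cite{ATLAS}, so $\langle\kappa^2-\kappa^4\rangle=0.048$.

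To stay where the nucleon pole should dominate, we keep only $z\le0.4$ and $u\le1$. The $pZ'$ mass is then below about 1.45 GeV. The disk $\mathcal{D}$ contains every circle with $u\le\rho-d$, and at least half of every circle with $u\le1$. The integral of $d^2u/[\pi(1+u^2)^2]$ is therefore at least 0.335. For the isoscalar solution (\ref{iso}) we find
\begin{equation}
N_{\rm el}\ge4.2\times10^5\,\frac{L_d}{\ell}\int_{0.2}^{0.4}dz\,e^{-L/z\ell},
\end{equation}
which is about 15 events at 4.9 ps and 9 events at 3.7 ps. This solution is thus excluded without the quasi-real approximation. The exclusion of couplings with $a_p\simeq0$ does rely on that approximation, including its extension to the $\Delta^+$.

\section{The $U(1)$ portal and other interpretations}

\subsection{The portal to dark matter}

A dark sector cannot hide the $Z'$ from Eq.~(\ref{main}). At fixed $\tau$, an invisible width reduces the ATOMKI and FASER signals by the same factor $B$. The result is also independent of the DM mass, spin and cosmological history.

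Ref.~\cite{Chen} proposed to test the non-hidden portal by DM-electron scattering, for DM masses of 20--50 MeV. It considered the ranges $10^{-6}<\varepsilon_e<10^{-5}$ and $10^{-4}<\varepsilon_e<10^{-3}$. For $B=1$, Eq.~(\ref{lifetime}) gives $\tau>160$ ps in the first range, which is excluded above. In the second range $\tau<1.6$ ps for any $B$, in conflict with Eq.~(\ref{tau}).

A 17 MeV mediator unrelated to the anomaly is still possible. For $\tau=4.9$ ps, Eq.~(\ref{N}) limits its couplings to
\begin{align}
\sqrt B\,|a_p|&<7.7\times10^{-7}, & \sqrt B\,|a_p-a_n|&<4.3\times10^{-6},\nonumber\\
\sqrt B\,|v_p|&<8.5\times10^{-5}, & \sqrt B\,|v_p-v_n|&<7.2\times10^{-5}.
\end{align}
These are the couplings that control spin-dependent and spin-independent DM-nucleon scattering, respectively.

\subsection{Direct capture and spin-0 bosons}

A vector boson can also be produced in non-resonant $E1$ proton capture~\cite{ZM}. In the long-wavelength limit, its rate relative to $E1$ photons is
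\begin{equation}
R_{E1}=B\,\frac{(v_p-v_n)^2}{e^2}\,\frac{k_0}{\omega}\left(1+\frac{M^2}{2\omega^2}\right)
=5.7\,B\,(v_p-v_n)^2\le\frac{2.5}{C_\Delta}\,N_V .
\end{equation}
This coefficient is smaller than the one in Eq.~(\ref{main}). The bound therefore holds for any mixture of resonant capture and $E1$ vector emission.

A scalar cannot mediate a $1^+\to0^+$ transition if parity is conserved. A pseudoscalar can~\cite{EM,Alves}, and Ref.~\cite{life} notes that its lifetime could agree with Eq.~(\ref{tau}). The QCD axion version is strongly constrained by kaon decays~\cite{Iwai}. For general Yukawa couplings $y_N$, Eq.~(\ref{N}) applies with $v_N=0$, while the factor $2+\omega^2/M^2=3.16$ in Eq.~(\ref{RA}) is replaced by $k_0^2/M^2=0.156$. Every $N_{\min}$ in Table~\ref{tab:N} is then 20 times larger, and is about $4\times10^3$ at 4.9 ps.

\section{Summary}

We have related the $^8$Be anomaly to the forward production of the same boson at the LHC. The channels $p\to pZ'$ and $p\to\Delta^+Z'$ together probe every combination of vector and axial nucleon couplings. They lead to Eq.~(\ref{main}), in which the lifetime is the only free parameter. For the reported lifetime of 4.9 ps, the anomaly requires at least 200 events at FASER, where none was observed. For $\tau\ge2$ ps, the earlier exclusions of the hidden $U(1)$ model and of the protophobic vector thus extend to axial and chiral $U(1)$ portals, and to pseudoscalars. The $^{12}$C data are not needed.

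The result rests on the quasi-real approximation, on published nuclear matrix elements and on a simple description of the FASER acceptance. It does not exclude a short-lived boson. Between 1.1 and 2 ps the margin is too small to be robust, and below 1 ps the general bound is lost. If the ATOMKI signals are due to a single boson of spin zero or one, then either the reported $^8$Be rate or the reported lifetime must be wrong.

\end{document}
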